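\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Large \L ojasiewicz exponents and $A_m$ singularities]
{Large \L ojasiewicz Exponents and\\
$A_m$ Singularities of a Single Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $F$ be a real polynomial of degree $d$ in $n$ variables with a strict
local minimum $F(0)=0$. By \cite{loj}, an inequality
$F(\x)\geq C\cdot\|\x\|^M$ with $C>0$ holds near the origin, and the least
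admissible $M$ is the {\it \L ojasiewicz exponent} of $F$. The basic case is
a singularity of {\it type $A_m$}, where
$$
F=z_1^2+\cdots+z_{n-1}^2+z_n^{m+1}
$$
in suitable local coordinates. Koll\'ar \cite[Remark 5]{kol99} asks how large
the exponent can be for given $n$ and $d$, and how large $m$ can be on a
complex hypersurface of degree $d$ in $\p^n$. The benchmark for both problems
is the following.

\begin{exmp}\label{chain.exmp}\cite[Example 1]{kol99}
For even $d$, the polynomial
$$
x_1^d+\sum_{i=2}^n\bigl(x_{i-1}-x_i^{d/2}\bigr)^2
$$
has exponent $2(d/2)^n$. Its singularity has type $A_m$ with
$m=2(d/2)^n-1$.
\end{exmp}

Most work on these problems concerns $n=2$. A sextic of \cite{yoshi} has an
$A_{19}$ point, while (\ref{chain.exmp}) gives $A_{17}$. For large $d$ there
are plane curves with $m\sim\frac{15}{28}d^2$ by \cite{gzn} and with
$m\sim\frac7{12}d^2$ by \cite{orev}. Real polynomials in two variables are
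studied in \cite{jk}. An observation of Pemantle, recorded in \cite{kol99},
adds a variable and multiplies the exponent by $d/2$. In this way the plane
examples improve (\ref{chain.exmp}) in every dimension, by a factor
independent of $n$.

In the other direction, B\'ezout's theorem gives $m\leq (d-1)^n$, and the
real counterpart is due to Gwo\'zdziewicz.

\begin{thm}\label{gwoz.thm}\cite{gwoz}
At a strict local minimum, the \L ojasiewicz exponent of a real polynomial of
degree $d$ in $n$ variables is at most $(d-1)^n+1$.
\end{thm}

The bounds of \cite{miya,var} for hypersurfaces with isolated singularities
are better than $d^n$, but for large $d$ they do not gain a factor exponential
in $n$. So roughly $2^n$ separates the examples from the upper bounds.

This paper shows that in both problems (\ref{chain.exmp}) is exponentially
far from optimal. It also solves the second problem asymptotically, in every
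dimension, over fields of odd characteristic. The main tool is a transfer
theorem (\ref{transfer.thm}). It allows us to construct examples on an
arbitrary polarized variety and then to move them to affine space.

\begin{defn}
Let $\ell(n,d)$ be the supremum of the \L ojasiewicz exponents of those real
polynomials of degree $\leq d$ which vanish at $0$ and are positive on all of
$\R^n\setminus\{0\}$. Let $m(n,d)$ be the largest $m$ such that a
hypersurface of degree $\leq d$ in $\C^n$ has a point of type $A_m$. No
condition is put on its other points.
\end{defn}

\begin{thm}[Exponential improvement]\label{main.thm}{\ }
\begin{enumerate}
\item For every $n$ and all sufficiently large $d$,
$$
\ell(n,d)\geq \frac1{5n}\Bigl(\frac{d}{\sqrt[3]{4}}\Bigr)^n
\qtq{and}
m(n,d)\geq \frac1{5n}\Bigl(\frac{d}{\sqrt{2}}\Bigr)^n .
$$
\item Let $0<\alpha<1/\sqrt[3]{4}$ and $0<\beta<1/\sqrt2$. There are
$c>0$ and $d_0$ such that, for every $d\geq d_0$ and every $n$,
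$$
\ell(n,d)\geq c\cdot(\alpha d)^n\qtq{and} m(n,d)\geq c\cdot(\beta d)^n.
$$
\end{enumerate}
\end{thm}

Over an algebraically closed field of characteristic $p>2$, a point has type
$A_m$ if its completed local ring is that of
$z_1^2+\cdots+z_{n-1}^2+z_n^{m+1}=0$. Write $m_p(n,d)$ for the corresponding
maximum.

\begin{thm}\label{charp.thm}
For every $n$ and every $p>2$ we have
$\lim_{d\to\infty}m_p(n,d)/d^n=1$.
\end{thm}

The closest earlier result is in \cite{kol26}, which gives plane curves and
double planes in characteristic $2$ with $m\sim d^2$.

\begin{rem}
Theorem \ref{main.thm} does not determine the true rates of growth in
characteristic $0$. It raises the base from $0.5\,d$ to $0.629\,d$ in the real
problem and to $0.707\,d$ in the complex one. The upper bounds have base $d$,
and I do not know whether they can be approached. The estimates in
(\ref{main.thm}.1) overtake (\ref{chain.exmp}) for $n\geq 24$ and for
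$n\geq 15$ respectively, so they say nothing new about curves or surfaces.

The real examples have positive definite leading form, hence a single zero in
$\R\p^n$. If such a polynomial has order $M$ along a smooth curve, move a
hyperplane transversal to the curve to infinity. The result is an everywhere
positive polynomial which decays like $\|\x\|^{d-M}$ along an unbounded curve.
So the same exponential gain holds for the smallness of a positive polynomial
near infinity.
\end{rem}

It is convenient to treat the term $x_1^d$ of (\ref{chain.exmp}) separately
from the other terms, whose sum vanishes along a curve. From now on $\K$ is
$\R$ or $\C$.

\begin{defn}\label{valley.defn}
Let $f,g$ be analytic germs vanishing at a point $P$ of an $n$-dimensional
manifold over $\K$. Call $(f,g)$ a {\it valley of order $M$} if there is a
smooth curve germ $\Gamma$ through $P$ such that $f|_\Gamma=0$, the germ
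$g|_\Gamma$ has order $M<\infty$, and the following holds.
\begin{enumerate}
\item If $\K=\R$, then $f\geq 0$ and $P$ is an isolated solution of $f=g=0$.
\item If $\K=\C$, then $f=z_1^2+\cdots+z_{n-1}^2$ in local coordinates for
which $\Gamma$ is the $z_n$-axis.
\end{enumerate}
These conditions survive multiplication of $f$ and $g$ by units, where in the
real case the unit for $f$ has to be positive.

For $d\geq 2$, let $v(n,d)=v_{\K}(n,d)$ be the supremum of the orders of the
valleys at $0\in\K^n$ given by polynomials with $\deg f\leq d$ and
$\deg g\leq d/2$. The pair $(0,x^{\lfloor d/2\rfloor})$ shows that
$v(1,d)=\lfloor d/2\rfloor$.
\end{defn}

\begin{lem}\label{operations.lem}{\ }
\begin{enumerate}
\item $v(n+n',d)\geq v(n,d)\,v(n',d)$.
\item $v(n,ed)\geq e^n\,v(n,d)$ for every integer $e\geq 2$.
\item $m(n,d)\geq 2v_{\C}(n,d)-1$.
\item $\ell(n+1,d)\geq d\cdot v_{\R}(n,d)$ if $4$ divides $d$.
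\end{enumerate}
\end{lem}

Proof. Let $(f,g)$ be a polynomial valley of order $M$ in $\K^n$, with degrees
as in (\ref{valley.defn}). Choose linear coordinates such that $\Gamma$ is
tangent to the $x_n$-axis.

(1) Let $(f',g')$ be another one, of order $M'$, in new variables $\x'$, with
$\Gamma'$ tangent to the $x'_{n'}$-axis. Consider the pair
$$
\bigl(f+(g-x'_{n'})^2+f',\ g'\bigr).
$$
The equation $x'_{n'}=g(\x)$ defines a curve in $\Gamma\times\Gamma'$ which
projects isomorphically to $\Gamma$, and $g'$ has order $MM'$ on it. Over
$\C$, the first entry is a sum of squares of $n+n'-1$ functions which have
independent differentials and define this curve. Over $\R$, at a common zero
of the two entries we get $\x'=0$, then $f=g=0$, and so $\x=0$.

(2) We pull back by the map
$$
\pi({\mathbf y})=(y_2-y_1^e,\ \dots,\ y_n-y_{n-1}^e,\ y_n^e).
$$
The scheme $\pi^{-1}(0)$ is supported at $0$ and has length $e^n$. The image
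of $d\pi(0)$ is $(x_n=0)$, so $\pi$ is transversal to $\Gamma$ and
$\pi^{-1}(\Gamma)$ is a smooth curve. The ideal of $\Gamma$ together with
$x_n$ generates the maximal ideal. Hence $x_n\circ\pi$ has order $e^n$ on
$\pi^{-1}(\Gamma)$, and $(f\circ\pi,g\circ\pi)$ is a valley of order $e^nM$.

(3) Take $F=f+\epsilon g^2$ with $\epsilon\neq 0$ small, and use the
coordinates $z_i$ of (\ref{valley.defn}.2). The Hessian of $F$ in
$z_1,\dots,z_{n-1}$ is nondegenerate. By the splitting lemma, it is enough to
show that $F$ has order $2M$ on the smooth curve
$$
z_i=-\epsilon g\,\partial_ig\qquad (i<n)
$$
where these $n-1$ partial derivatives of $F$ vanish. Write
$g=u(z_n)z_n^M+\sum_{i<n}b_iz_i$ with $u(0)\neq 0$. On this curve
$g\cdot(1+\epsilon\sum b_i\partial_ig)=uz_n^M$, so $g$ has order $M$. Moreover
$F=\epsilon g^2\bigl(1+\epsilon\sum_{i<n}(\partial_ig)^2\bigr)$ there.

(4) The number $e=d/2$ is even. Choose $r>0$ such that $f+g^2>0$ for
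$0<\|\x\|\leq r$. With a new variable $z$, set
$$
\Sigma=x_n-C\,(z^e+x_1^e+\cdots+x_n^e).
$$
At a real zero of $\Sigma$ we have $C\max|x_i|^e\leq\max|x_i|$. So for large
$C$ there are no zeros with $\|\x\|\geq r$. Since the leading form of $\Sigma$
is definite, $\Sigma^2\geq c\,(1+\|(\x,z)\|)^d$ on that region for some $c>0$.
Hence, for large $C'$, the polynomial $f+g^2+C'\Sigma^2$ has positive definite
leading form and is positive away from the origin. The curve
$\{\x\in\Gamma,\ \Sigma=0\}$ is smooth with parameter $z$, and $x_n$ has order
$e$ on it. Our polynomial has order $2Me=dM$ along this curve.\qed
\medskip

By (\ref{operations.lem}.2), and since $v(n,d)$ is nondecreasing in $d$, the
limit
$$
\bar v_{\K}(n):=\lim_{d\to\infty}\frac{v_{\K}(n,d)}{d^n}
=\sup_d\frac{v_{\K}(n,d)}{d^n}
$$
exists. It is finite by (\ref{operations.lem}.3--4), B\'ezout's theorem and
(\ref{gwoz.thm}). By (\ref{operations.lem}.1) we have
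$\bar v(n+1)\geq\bar v(n)/2$.

In the next theorem the geometry of the variety enters only through the
self-intersection number $(L^n)$. Poles along a fixed divisor, and blow-ups of
the variety, have no effect on the estimate.

\begin{thm}[Transfer to affine space]\label{transfer.thm}
Let $Y$ be a normal, geometrically irreducible, projective variety of
dimension $n$ over $\K$, and let $P\in Y(\K)$ be a smooth point. Let $L$ be an
effective Cartier divisor not containing $P$, such that $|L|$ is base point
free and $(L^n)>0$. Let $E$ be an effective Weil divisor and let $\theta>0$.
Assume that for every $k\geq 1$ there are rational functions $f_k,g_k$ on $Y$,
regular at $P$, such that
\begin{enumerate}
\item the poles of $f_k$ are bounded by $2kL+E$ and those of $g_k$ by $kL+E$,
\item $(f_k,g_k)$ is a valley at $P$ of order at least
$\theta\cdot(2k)^n(L^n)$.
\end{enumerate}
Then
$$
\bar v_{\K}(n+1)\geq\frac{\theta}{6(n+1)}.
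$$
\end{thm}

\begin{say}[Proof of (\ref{main.thm})]{\ }

In (\ref{complex.say}) and (\ref{real.say}) we deduce from
(\ref{transfer.thm}) that, for every $r\geq 1$,
$$
\bar v_{\C}(2r+2)\geq\frac{2^{-r}}{12(2r+2)}
\qtq{and}
\bar v_{\R}(3r+2)\geq\frac{4^{-r}}{12(3r+2)}.
\eqno{(*)}
$$
Both also hold for $r=0$, since $\bar v(2)\geq 1/4$. Let us grant $(*)$ for
now.

For $n\leq 2$, part (1) follows from (\ref{chain.exmp}), so let $n\geq 3$.
Write $n=2r+2+b$ with $b\in\{0,1\}$. By (\ref{operations.lem}.3),
$$
\liminf_{d\to\infty}\frac{m(n,d)}{d^n}\geq 2\bar v_{\C}(n)
\geq\frac{2^{1-r-b}}{12n}=\frac{2^{2-b/2}}{12n}\cdot 2^{-n/2}.
$$
Next write $n=3r+3+b$ with $b\in\{0,1,2\}$. Applying (\ref{operations.lem}.4)
in degree $4\lfloor d/4\rfloor$ gives
$$
\liminf_{d\to\infty}\frac{\ell(n,d)}{d^n}\geq \bar v_{\R}(n-1)
\geq\frac{2^{-2r-b}}{12n}=\frac{2^{2-b/3}}{12n}\cdot 4^{-n/3}.
$$
In both formulas the last numerator is at least $2^{4/3}>12/5$. This proves
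(1).

For (2), use $(*)$ to fix $N$ with $\bar v_{\C}(N)>\beta^N$. Then
$v_{\C}(N,d)\geq(\beta d)^N$ for all large $d$. Write $n=aN+b$ with
$0\leq b<N$. By (\ref{operations.lem}.1) and (\ref{operations.lem}.3),
$$
m(n,d)\geq v_{\C}(n,d)\geq(\beta d)^{aN}\lfloor d/2\rfloor^b
\geq 3^{-N}(\beta d)^n.
$$
In the real case argue in the same way with some $\alpha'$ between $\alpha$
and $1/\sqrt[3]4$. Then apply (\ref{operations.lem}.4) in degree
$4\lfloor d/4\rfloor$, which is at least $\alpha d/\alpha'$ for large $d$.\qed
\end{say}

\begin{say}[Proof of (\ref{transfer.thm})]{\ }

We project $Y$ birationally to a hypersurface of degree $D$ in $\p^{n+1}$.
After multiplication by a polynomial of degree $D-1$, the functions $f_k,g_k$
extend to the ambient space. The point is to choose the polarization so that
this extra degree is small compared to the degrees of the extensions, while
the extra variable still contributes a factor $D$ to the order.

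Since $f_k,g_k$ are regular at $P$, we may delete the components of $E$
through $P$. Then there is a very ample effective Cartier divisor $B\geq E$
not containing $P$. For an integer $q\geq 1$ set
$$
H=qL+B,\qquad D=(H^n),\qquad j=nD,\qquad k=qj.
$$
The divisor $H$ is very ample, and $D/q^n\to(L^n)$ as $q\to\infty$. We can
view $f_k$ as a section of $2jH$ and $g_k$ as a section of $jH$.

Let $s_1,\dots,s_n$ be general sections of $H$ vanishing at $P$. By Bertini's
theorem, their common zero scheme consists of $D$ distinct smooth complex
points of $Y$, one of which is $P$. Choose a section $s_0$ vanishing at none
of them. Choose a section $s_{n+1}$ vanishing at $P$ such that $s_{n+1}/s_0$
takes distinct values on them. Each of these conditions holds on a nonempty
Zariski open subset of a vector space, so the choices can be made over $\K$.

The sections $s_0,\dots,s_n$ define a finite morphism $Y\to\p^n$ of degree
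$D$. Thus $R=\bigoplus_iH^0(Y,iH)$ is a domain, finite of rank $D$ over
$S=\K[s_0,\dots,s_n]$. The minimal polynomial $\Psi$ of $s_{n+1}$ over $S$ is
monic and homogeneous. As $s_{n+1}/s_0$ takes $D$ values on one fiber, $\Psi$
has degree $D$ and its roots over this fiber are simple.

Pass to the affine coordinates $x_i=s_i/s_0$ ($1\leq i\leq n$) and
$z=s_{n+1}/s_0$. The $x_i$ are local coordinates on $Y$ at $P$, so
$z=\phi(\x)$ on $Y$ near $P$. Since $\Psi_z(0)\neq 0$, the hypersurface
$(\Psi=0)\subset\K^{n+1}$ coincides near the origin with the graph of $\phi$.
Let $f(\x)$ and $g(\x)$ be our two sections divided by $s_0^{2j}$ and $s_0^j$.
They differ from $f_k$ and $g_k$ by units, the first of which is a square. So
they form a valley of the same order.

By (\ref{conductor.lem}) below, there are polynomials $F_0(\x,z)$ and
$G(\x,z)$ with
$$
\deg F_0\leq 2j+D-1,\qquad \deg G\leq j+D-1,
$$
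whose restrictions to the graph are $\Psi_zf$ and $\Psi_zg$. The derivative of
$F_0$ in the normal direction is not under control, and we remove it by
setting
$$
F=\Psi_z\cdot F_0-\Psi\cdot\frac{\partial F_0}{\partial z}+C\,\Psi^2,
$$
where $C$ is a large positive constant. Expand in $w=z-\phi(\x)$:
$$
\Psi=\psi_1w+\psi_2w^2+\cdots,\qquad F_0=\psi_1f+f_1w+\cdots,
$$
where the coefficients are functions of $\x$ and $\psi_1(0)\neq 0$. The two
terms $\psi_1f_1w$ cancel, and we obtain
$$
F=\psi_1(\psi_1+2\psi_2w)\cdot f(\x)+u(\x,w)\cdot w^2.
$$
Here $u(0)$ is $C\psi_1(0)^2$ plus a number independent of $C$. So the
coefficients of $f$ and of $w^2$ are both units, and both are positive if
$\K=\R$. Also $G|_{w=0}=\psi_1g$. It follows that $(F,G)$ is a valley at
$0\in\K^{n+1}$, with curve $\{\x\in\Gamma,\ w=0\}$ and with the same order as
$(f_k,g_k)$.

Set $d=2(j+D)=2(n+1)D$. Then $\deg F\leq d$ and $\deg G\leq d/2$, hence
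$$
\bar v_{\K}(n+1)\geq
\frac{\theta\,(2qnD)^n(L^n)}{\bigl(2(n+1)D\bigr)^{n+1}}
=\frac{\theta}{2(n+1)}\Bigl(\frac n{n+1}\Bigr)^n\cdot\frac{q^n(L^n)}{D}.
$$
Let $q\to\infty$ and use $(1+1/n)^n<3$.\qed
\end{say}

\begin{say}[The complex construction]\label{complex.say}{\ }

Squaring the equations in (\ref{chain.exmp}) costs a factor $2$ for each of
them. Over $\C$ we may instead multiply them in pairs. On a suitable toric
variety this costs only a factor $2$ for each pair.

Let $n=2r+1$ and let $Y\subset\p^{n+r}$ be the closure of the image of
$$
\C^n\ni\x\mapsto(1:x_1:\cdots:x_n:x_1x_2:x_3x_4:\cdots:x_{2r-1}x_{2r}).
$$
It contains $\C^n$ as an open subset. It is an irreducible component of an
intersection of $r$ quadrics, so its degree is at most $2^r$. Replace $Y$ by
its normalization. Let $L$ be the pull-back of the hyperplane at infinity, let
$E=L$ and let $P=0$. Set
$$
f_k=\sum_{i=1}^r\bigl(x_{2i}-x_{2i-1}^{2k}\bigr)
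\bigl(x_{2i+1}-x_{2i}^{2k}\bigr)\qtq{and} g_k=x_n^k.
$$
The monomial $(x_{2i-1}x_{2i})^{2k}$ has poles bounded by $2kL$, and the other
monomials of $f_k$ have degree at most $2k+1$. So (\ref{transfer.thm}.1)
holds.

The $n-1$ functions $x_{i+1}-x_i^{2k}$, together with $x_1$, are local
coordinates, and $f_k$ is a nondegenerate quadratic form in these $n-1$
functions. On the curve which they define, $g_k$ has order
$$
k\,(2k)^{n-1}\geq 2^{-r-1}(2k)^n(L^n).
$$
Thus (\ref{transfer.thm}) applies with $\theta=2^{-r-1}$ and gives the first
inequality of $(*)$.
\end{say}

The function $f_k$ just used is indefinite, so the real case needs a different
idea. We construct a nonnegative function, invariant under a group of order
$4$, which has four valleys permuted by the group. Passing to the quotient
leaves the order of the valley unchanged and divides $(L^n)$ by $4$.

The underlying configuration is a quadric tangent to the four faces of a
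tetrahedron, pulled back by a power map. Such pull-backs are a classical
source of curves and surfaces with {\it many} singular points, going back to
B.~Segre; see \cite{hirano,labs}. Here the coefficients of the quadric are
themselves rational functions, chosen by weak approximation.

Let $V\subset\A^4_{\R}$ be the affine $3$-space $h_0+h_1+h_2+h_3=1$, with
indices read modulo $4$. Let $\sigma$ be the automorphism of $\R(V)$ given by
$\sigma h_i=h_{i+1}$. Define $x_1,x_2,x_3$ by
$$
(h_0:h_1:h_2:h_3)=(1:x_1:x_2:x_1^2x_2^2x_3).
$$
Then $\R(V)=\R(x_1,x_2,x_3)$. Let $(\cO,\fm)$ be the local ring of the
$\x$-space at the origin. All the $h_i$ lie in $\cO$, and $h_0\in 1+\fm$.

\begin{lem}\label{block.lem}
There are $\sigma$-invariant functions $\xi_1,\xi_2,\xi_3\in\cO$ with
$\xi_i\equiv x_i$ modulo $\fm^2$, and there is a quadratic form
$Q(a_0,\dots,a_3)=\sum q_{ij}a_ia_j$ with $q_{ij}\in\R(V)$, such that the
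following holds for every $k\geq 1$. The function
$$
\Phi_k(\x,y):=Q\bigl((h_0^k-y)^2,\dots,(h_3^k-y)^2\bigr)
$$
is $\sigma$-invariant, where $\sigma y=y$. It is regular at $0\in\R^4$, and
near this point
\begin{enumerate}
\item $\Phi_k\geq 0$,
\item $\Phi_k(\x,0)=0$ only for $\x=0$,
\item $\Phi_k$ vanishes on a smooth curve through $0$ on which $\xi_1$ is a
local coordinate and $y$ has finite order at least $4k^3$.
\end{enumerate}
\end{lem}

Proof. Set $\delta=x_1x_2x_3$. For $i\neq 3$ we have $h_3/h_i\in\delta\cO$.
Hence the function
$$
\rho=h_3^{-N}\big/\bigl(h_0^{-N}+h_1^{-N}+h_2^{-N}+h_3^{-N}\bigr)
$$
satisfies $\rho-1\in\delta^N\cO$, and $\sigma^l\rho\in\delta^N\cO$ for
$l=1,2,3$. The ring of Laurent polynomials in $\x$ is generated by the ratios
$h_i/h_j$, so it is stable under $\sigma$. Consequently, for a fixed Laurent
polynomial $b$, the functions $\rho b-b$ and $\sigma^l(\rho b)$ ($l=1,2,3$)
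lie in any prescribed power of the ideal $\delta\cO$ once $N$ is large. In
particular we can take $\xi_i=\sum_{l=0}^3\sigma^l(\rho x_i)$.

Let $S=(S_{ij})_{0\leq i,j\leq 3}$ be a symmetric matrix with zero diagonal
and $S_{03}\neq 0$. For $i,j\in\{1,2\}$ set
$$
T_{ij}=S_{ij}-\frac{S_{i0}S_{j3}+S_{i3}S_{j0}}{S_{03}}
\qtq{and}
U_i=a_i-\frac{S_{i3}}{S_{03}}\,a_0-\frac{S_{i0}}{S_{03}}\,a_3 .
$$
Thus $T$ is the Schur complement of the block with indices $0,3$. If $T$ is
invertible then so is $S$, and block inversion gives
$$
\sum_{i,j=0}^3(S^{-1})_{ij}\,a_ia_j
=\frac{2a_0a_3}{S_{03}}+\sum_{i,j=1}^2(T^{-1})_{ij}\,U_iU_j.
\eqno{(**)}
$$

Start with the symmetric matrix $S^0$ with zero diagonal whose other entries
are, for $i=1,2$,
$$
S^0_{03}=\frac1{x_2^2x_3^2},\quad
S^0_{i3}=\frac{x_{i+1}}{x_2^2x_3^2},\quad
S^0_{i0}=\frac{-1}{2x_{i+1}},\quad
S^0_{12}=-\frac{x_3}{2x_2}-\frac{x_2}{2x_3}.
$$
For this matrix $T$ is the identity, and
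$$
\frac1{S^0_{03}}=x_2^2x_3^2,\qquad
\frac{S^0_{i3}}{S^0_{03}}=x_{i+1},\qquad
\frac{S^0_{i0}}{S^0_{03}}\in x_{i+1}\cO.
$$
Now define
$$
S_{ij}=\sum_{l=0}^3\sigma^l\bigl(\rho\,S^0_{i-l,\,j-l}\bigr).
$$
This matrix is again symmetric with zero diagonal, and it satisfies
$\sigma S_{ij}=S_{i+1,j+1}$. The entries of $S-S^0$ lie in an arbitrarily high
power of $\delta\cO$ if $N$ is large. Since $S^0_{03}$ is a Laurent monomial,
we can fix $N$ so that $1/S_{03}$, $S_{i3}/S_{03}$, $S_{i0}/S_{03}$ and
$T_{ij}$ differ from their values for $S^0$ by elements of $\delta^3\cO$. Then
$T$ is invertible over $\cO$, and we set $(q_{ij})=S^{-1}$. We have
$\sigma q_{ij}=q_{i+1,j+1}$, so $\Phi_k$ is invariant.

Substitute $a_i=(h_i^k-y)^2$ in $(**)$. At the origin $a_0=1$ and $a_3=0$, so
$$
\Phi_k=u_0\,x_2^2x_3^2\,(h_3^k-y)^2+\sum_{i,j=1}^2(T^{-1})_{ij}\,U_iU_j,
\qquad U_i=(h_i^k-y)^2-u_i\,x_{i+1},
$$
where $u_0,u_1,u_2$ are regular and positive at $0\in\R^4$. The matrix
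$T^{-1}$ is regular and positive definite there. This proves regularity and
(1).

If $\Phi_k(\x,0)=0$ then $U_1=U_2=0$. So, up to units, $x_2$ equals $x_1^{2k}$
and $x_3$ equals $x_2^{2k}$. The vanishing of the first term gives
$x_1x_2x_3=0$, and (2) follows.

Finally, $\Phi_k$ vanishes where $U_1=U_2=h_3^k-y=0$. The linear parts of
these equations are nonzero multiples of $x_2,x_3,y$. Thus they define a
smooth curve with parameter $x_1$, or equivalently $\xi_1$. On this curve
$h_i^k-y=h_i^k\bigl(1-(h_3/h_i)^k\bigr)$ is a unit times $x_i^k$ for $i=1,2$.
So $x_2$ has order $2k$, $x_3$ has order $4k^2$, and $y=h_3^k$ has order
$k(4k^2+4k+2)$.\qed

\begin{say}[The real construction]\label{real.say}{\ }

Let $n=3r+1$. Take $r$ copies of the above data, marked by superscripts, and
one more variable $t$. Set $y_i=\xi_1^{(i+1)}$ for $i<r$ and $y_r=t$. Define
$$
\varphi_k=\sum_{i=1}^r\Phi_k\bigl(\x^{(i)},y_i\bigr)
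\qtq{and}\gamma_k=t^{2k}.
$$
Near the origin of the space $\A^n$ with coordinates
$(\x^{(1)},\dots,\x^{(r)},t)$ we have $\varphi_k\geq 0$. If
$\varphi_k=\gamma_k=0$, then (\ref{block.lem}.2) gives successively
$\x^{(r)}=0,\dots,\x^{(1)}=0$. The curves of (\ref{block.lem}.3) fit together,
since the coordinate $y_i$ on the $i$th curve is the parameter on the next
one. We get a smooth curve with parameter $\xi_1^{(1)}$, on which $\varphi_k$
vanishes and $t$ has finite order at least $(4k^3)^r$. So
$(\varphi_k,\gamma_k)$ is a valley of order at least
$$
2k\,(4k^3)^r=\tfrac12\,16^{-r}(4k)^n.
$$

It remains to put these functions into the setting of (\ref{transfer.thm}).
The group $W=({\mathbb Z}/4)^r$ acts faithfully on $V^r\times\A^1$ by affine
linear maps, and it fixes $\varphi_k$ and $\gamma_k$. The action extends to
the projective closure $\p^n$. Set $X=\p^n/W$. For a suitable integer
$c\geq 1$ there is a very ample effective Cartier divisor $L_X$ on $X$ whose
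pull-back to $\p^n$ is $2c$ times the hyperplane at infinity. Then
$$
(L_X^n)=4^{-r}(2c)^n.
$$

The $n$ invariant functions $\xi_j^{(i)},t$ define a rational map
$\xi:X\dashrightarrow\p^n$. Let $Y$ be the normalization of the closure of its
graph, and let $L$ be the pull-back of $L_X$. The functions $h_j^{(i)}$ and
$\xi_j^{(i)}$ are regular on a Zariski open neighborhood $U$ of $0\in\A^n$. As
$U$ is normal, they define a dominant morphism $\tau:U\to Y$. The real point
$P=\tau(0)$ does not lie on $L$.

The composite $\xi\circ\tau$ is \'etale at $0$, so the map
$\hat\cO_{Y,P}\to\hat\cO_{U,0}$ is surjective. Since $Y$ is normal, its source
is a domain of dimension $n$, and the map is therefore an isomorphism. Hence
$P$ is a smooth point and $\tau$ is \'etale at $0$. In particular
$\varphi_k$ and $\gamma_k$, viewed as rational functions on $Y$, are regular
at $P$ and form a valley of the same order there.

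Neither the $q_{ij}$ nor the $y_i$ depend on $k$. Therefore there are a
nonzero polynomial $\Delta$ on $V^r\times\A^1$ and an integer $c'$ such that,
for all $k$, the product $\Delta\varphi_k$ is a polynomial on $V^r\times\A^1$
of degree at most $4k+2cc'$. Replacing $\Delta$ by the product of its
conjugates and enlarging $c'$, we may assume that $\Delta$ is $W$-invariant.
Let $E$ be the sum of $c'L$ and of the divisor of zeros of $\Delta$ on $Y$.
Then
$$
f_k=\varphi_{ck}\qtq{and} g_k=\gamma_{ck}
$$
satisfy (\ref{transfer.thm}.1). The order of their valley is at least
$$
\tfrac12\,16^{-r}(4ck)^n=\tfrac12\,4^{-r}\cdot(2k)^n(L^n).
$$
Thus (\ref{transfer.thm}) applies with $\theta=\frac12\,4^{-r}$ and gives the
second inequality of $(*)$.
\end{say}

\begin{say}[Proof of (\ref{charp.thm})]{\ }

At a point of type $A_m$, the ideal generated by $F$ and its partial
derivatives has finite colength at least $m$. Its generators have degree at
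most $d$, so $m\leq d^n$ by B\'ezout's theorem.

For the lower bound let $q>1$ be a power of $p$. Set $y_i=x_i$ for $i<n$ and
$y_n=x_n-\sum_{i<n}x_i^2$. Define
$$
f=\sum_{i<n}(y_{i+1}-y_i^q)^2,\qquad g=y_n,\qquad F=f+g^q.
$$
Since $g^q=x_n^q-\sum_{i<n}y_i^{2q}$, all the terms $y_i^{2q}$ cancel, and
$$
F=\sum_{i<n}y_{i+1}^2-2\sum_{i<n}y_{i+1}y_i^q+x_n^q
$$
has degree at most $q+2$. The pair $(f,g)$ satisfies (\ref{valley.defn}.2) in
formal coordinates, with order $q^{n-1}$.

The proof of (\ref{operations.lem}.2) works in any characteristic. It gives a
polynomial map $\pi$ of degree $e$ such that $f\circ\pi=\sum_{i<n}z_i^2$ and
$g\circ\pi$ has order $q^{n-1}e^n$ on the $z_n$-axis. A $q$th power has zero
differential, so the critical locus of $F\circ\pi$ is this axis. By the
splitting lemma, $F\circ\pi$ is formally equivalent to
$\sum_{i<n}z_i^2+u\,z_n^{(qe)^n}$ with $u$ a unit. We can divide by $u$ and
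absorb $u^{-1/2}$ into $z_1,\dots,z_{n-1}$. Hence
$$
m_p\bigl(n,(q+2)e\bigr)\geq(qe)^n-1.
$$
Letting $e\to\infty$ gives $\liminf_d m_p(n,d)/d^n\geq\bigl(q/(q+2)\bigr)^n$,
and $q$ is arbitrarily large.\qed
\end{say}

The last lemma is the classical fact that the derivative of a minimal
polynomial lies in the conductor; compare \cite[III.6]{serre}. In the proof of
(\ref{transfer.thm}) it is applied to homogeneous elements, and then $G$ can
be taken homogeneous.

\begin{lem}\label{conductor.lem}
Let $S$ be a normal domain of characteristic $0$ and let $R\supset S$ be a
domain which is finite over $S$. Assume that $z\in R$ generates the extension
of the fraction fields, and let $\Psi\in S[Z]$ be its minimal polynomial. Then
for every $b\in R$ there is a $G\in S[Z]$ such that $G(z)=\Psi'(z)\,b$.
\end{lem}

Proof. Let $\iota$ run through the $S$-embeddings of $R$ into an algebraic
closure of its fraction field, and set
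$$
G(Z)=\sum_{\iota}\iota(b)\,\frac{\Psi(Z)}{Z-\iota(z)}.
$$
The coefficients of $G$ are Galois invariant and integral over $S$, so they
lie in $S$. At $Z=z$ only the term of the identity embedding survives, and it
equals $\Psi'(z)\,b$.\qed

\end{document}
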